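# Tight complexity bounds for weak data automata and for two-variable logic with successor on data words and trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kara, Schwentick and Tan showed that nonemptiness of weak data automata and of weak Büchi data automata is in 2-NEXPTIME, and asked for the exact complexity. We show that both problems are NP-complete. The NP bound holds for a stronger model with existential Presburger conditions on every data class, and it also holds on unranked data trees. We deduce that two-variable logic with successor and data equality is NEXPTIME-complete on data words, data ω-words and finite unranked data trees, even with counting quantifiers coded in binary. The previous upper bounds, without counting, were 2-NEXPTIME on finite words and 3-NEXPTIME on trees.

## 1. Introduction

In a data word or data tree, every node carries a label from a finite alphabet and a value from an infinite domain. The nodes with a given value form a *class*. We study formalisms that can both compare the values of adjacent nodes and constrain the labels occurring in each class.

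The table lists the best previous upper bounds known to us.

| Problem | Previous bound | This paper |
|---|---|---|
| Nonemptiness of weak data automata | 2-NEXPTIME [2, 7] | NP-complete |
| Nonemptiness of weak Büchi data automata | 2-NEXPTIME [7] | NP-complete |
| Nonemptiness of commutative data automata | 3-NEXPTIME [13] | NP |
| Nonemptiness of commutative Büchi data automata | 4-NEXPTIME [13] | NP |
| Nonemptiness of ordered-data tree automata | 3-NEXPTIME [11] | NP |
| Satisfiability of FO²(+1,∼) on finite data words | 2-NEXPTIME [9] | NEXPTIME-complete |
| The same on data ω-words | elementary [7] | NEXPTIME-complete |
| The same on finite unranked data trees | 3-NEXPTIME [1] | NEXPTIME-complete |

NP bounds were known for related formalisms that cannot compare the values of adjacent nodes [3, 11].

Our results follow from a theorem about *Presburger data automata*, defined in Section 2.

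**Theorem 1.** Nonemptiness of Presburger data automata is NP-complete over finite data words, over data ω-words, and over finite unranked data trees.

**Corollary 2.** Nonemptiness is NP-complete for weak data automata and for weak Büchi data automata. It is in NP for the other three automaton models in the table, represented as in Section 5.

**Theorem 3.** Consider sentences ∃X₁…∃X_ℓ ψ, where the X_j are set variables and ψ is a two-variable sentence. It may use labels, equality, data equality ∼, the child and next-sibling relations (on words, the successor relation), and counting quantifiers ∃^{≥k} with k in binary. On ω-words, any of the X_j may be required to be infinite. Satisfiability is NEXPTIME-complete over each of the three kinds of structures in Theorem 1.

The lower bounds are standard, and the contribution is the upper bounds.

**Method.** The obstacle is the requirement that certain adjacent nodes have *different* values. We show that every run can be rearranged, without changing the contents of any class, so that a colouring of the classes with polynomially many colours certifies all these inequalities. The colours can be stored in the states. The classes can then be built independently, which reduces nonemptiness to linear arithmetic with a Kleene star.

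Cutting a structure into zones of constant value is an idea from [1, 2]. Rearrangements that preserve the multiset of data values are used, for a different purpose, in [6]. The main new ingredients are the colouring lemmas of Section 3.

## 2. Definitions and tools

A *data tree* is a nonempty finite ordered unranked tree whose nodes carry a label from a finite alphabet Σ and a value from a countably infinite set. A *data word* is a data tree in which no node has two children. A *data ω-word* is an infinite tree in which every node has exactly one child. Two nodes are *adjacent* if they are parent and child, or consecutive siblings.

In Presburger formulas, variables range over ℕ and constants are in binary.

A **Presburger data automaton** consists of:

- a finite set Q of states and a map lab: Q → Σ;
- sets Q_root, Q_leaf, Q_first, Q_last ⊆ Q;
- relations V_=, V_≠, H_=, H_≠ ⊆ Q²;
- existential Presburger formulas Φ and Ψ with free variables (x_q), q ∈ Q.

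A *run* assigns to each node a state q such that lab(q) is the node's label and the following hold.

- The root, the leaves, the first children and the last children have states in Q_root, Q_leaf, Q_first and Q_last, respectively.
- The state pair of a parent and a child is in V_= if their values are equal, and in V_≠ otherwise.
- The state pair of two consecutive siblings is in H_= if their values are equal, and in H_≠ otherwise.

A run is *accepting* if the vector of state counts of each class satisfies Φ, and the vector of state counts of the whole structure satisfies Ψ.

On ω-words, counts lie in ℕ∞ = ℕ ∪ {∞}. The formulas then have two variables per state. A finite count x is presented as (x,0), and ∞ as (0,1). In particular, Ψ can express a Büchi condition.

Setting H_= = H_≠ = ∅ restricts an automaton to words, so finite words need no separate upper bound. For ω-words, the conditions Q_first and Q_last can be absorbed into V_= and V_≠. In that case we therefore assume Q_first = Q_last = Q_leaf = Q and H_= = H_≠ = ∅.

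We use three published results.

**Fact A** (Verma, Seidl and Schwentick [12]). From a context-free grammar, and hence from a finite automaton, one can compute in polynomial time an existential Presburger formula defining the letter-count vectors of its language.

**Fact B** (Esparza [4]; see also [12]). A finite multiset of context-free productions is the multiset used in some derivation of a terminal word from the start symbol S if and only if both conditions below hold.

1. For each nonterminal Y, the number of productions with left side Y equals the number of occurrences of Y on right sides, plus 1 if Y = S.
2. Every left side is reachable from S in the graph that has an edge X → Y whenever a production in the multiset has left side X and contains Y on its right side.

For C ⊆ ℕ^d, let C* be the set of finite sums of elements of C, including the empty sum.

**Fact C** (Piskac and Kuncak [10]). Given existential Presburger formulas defining C ⊆ ℕ^d and D ⊆ ℕ^d, deciding whether C* ∩ D ≠ ∅ is in NP.

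The existential version of Fact C follows from the quantifier-free one: carry the quantified variables as extra coordinates, and use that projection commutes with sums. Fact C also covers conditions on two elements of C*, because C* × C* = ((C×{0}) ∪ ({0}×C))*.

## 3. Polynomially many colours suffice

Fix an automaton with n states and a run of it on a structure t.

A *rearrangement* of t is a structure on the same set of nodes, with the same root and the same leaves, in which every node keeps its label, value and state, and the states still form a run. A rearrangement of an ω-word is required to be an ω-word. Rearrangements preserve the state counts of every class, so they preserve acceptance.

A *colouring* assigns a colour to each data value, and thereby to each node. It is *proper* for a structure if adjacent nodes with different values have different colours.

**Lemma 4.** Every finite data tree with a run has a rearrangement with a proper colouring using at most 20n³+1 colours.

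*Proof.* A *block* is a maximal interval of consecutive siblings that have a common value different from their parent's value. Its *border* consists of its parent and the siblings immediately to its left and right, where they exist. The border has at most three nodes, and none of them has the block's value.

Whenever two adjacent nodes have different values, one lies in a block and the other in the border of that block. For a parent and a child this is immediate. For two siblings, at least one of them differs in value from the parent, and we take its block.

The *type* of a block is the triple of states of its parent, its first node and its last node. There are at most n³ types.

Among all proper colourings of all rearrangements, choose one, χ, with the fewest colours. Suppose that it uses at least 20n³+2 colours. Partition the colours into *groups* of two, with possibly one group of size one. The group of a node is the group of its colour. A *clash* is a pair of adjacent nodes with different values and the same group.

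Among the rearrangements for which χ is proper, choose one with the fewest clashes. Every two-colour group has a clash, since otherwise we could merge its colours. So for every such group we can choose a block of that group whose border contains a node of the same group. We have chosen more than 10n³ blocks, all of distinct groups, so eleven of them have the same type.

On these eleven blocks, draw an arc from B to B′ ≠ B if the border of B contains a node of the group of B′. Each outdegree is at most two, because one border node of B is in B's own group. Hence every nonempty induced subgraph has a vertex with at most four neighbours, ignoring directions. Select such a vertex and delete it together with its neighbours. This can be done three times, and yields blocks B₁, B₂, B₃ such that

> (∗) for i ≠ j, the border of B_i contains no node of the group of B_j.

In particular, none of the three borders meets any of the three blocks.

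Say that B′ is *below* B if its nodes are proper descendants of a node of B. There are two cases.

- Two of the three blocks are such that neither is below the other. Exchange these two blocks, together with their descendants.
- Otherwise, after renumbering, B₂ is below B₁ and B₃ is below B₂. Cutting the three blocks from their parents leaves pieces T₀, T₁, T₂, T₃, where T₀ contains the root and T_i is headed by B_i for i ≥ 1. Reassemble them in the order T₀, T₂, T₁, T₃. That is, put B₂ in the place of B₁, B₁ in the place of B₃, and B₃ in the place of B₂.

In both cases we obtain a tree with the same nodes, root and leaves. Each moved block loses its adjacencies to its old border and gains adjacencies to the old border of another moved block. No other adjacency changes.

By (∗), the nodes of each new adjacent pair have different groups, and hence different colours and different values. Since the moved blocks have the same type, the conditions V_≠, H_≠, Q_first and Q_last still hold. So the new tree is a rearrangement, and χ is proper for it.

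The move creates no clash and destroys at least one. This is a contradiction. ∎

**Lemma 5.** Every data ω-word with a run has a rearrangement with a proper colouring using at most (5n²+3)(20n³+1) colours.

*Proof.* Under our conventions for ω-words, Lemma 4 applies to any nonempty finite prefix. It returns a word with the same first and last node.

A *zone* is a maximal interval of constant value. If there is an infinite zone, apply Lemma 4 to the prefix ending at its first node, and append the rest of the word.

Now assume that all zones are finite. The *type* of a zone is the pair of its first and last states.

*Step 1: exceptional values.* We build a set E of values, starting from ∅. A zone is *free* if its value is not in E. Suppose that some type has infinitely many free zones, and that at most two values account for all but finitely many of them. Add these values to E, and repeat as long as possible. A type treated in this way has only finitely many free zones afterwards, so at the end |E| ≤ 2n².

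Call a type τ *recurrent* if it still has infinitely many free zones. Then at least one of the following holds:

- (a) three values outside E each have infinitely many zones of type τ;
- (b) infinitely many values outside E have a zone of type τ.

*Step 2: a first colouring.* Give a private colour to each value in E, and to three witnessing values for each recurrent type satisfying (a). This uses at most 5n² colours.

Take three further colours. Cycle forever through the pairs (τ,c), where τ is a recurrent type satisfying (b) and c is one of these three colours. At each turn, give colour c to an uncoloured value having a zone of type τ. Give any values left over one of the three colours.

The resulting colouring χ₁ has these properties:

- (i) each value in E has a colour that no other value has;
- (ii) for each recurrent type, there are three colours that each occur on infinitely many free zones of that type.

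*Step 3: the prefix.* Choose a nonempty finite prefix made of whole zones that contains all free zones of non-recurrent types. Rearrange it by Lemma 4. Let χ₂ be the resulting colouring, extended to all values without adding colours.

*Step 4: the suffix.* Remove all free zones after the prefix, leaving for each an empty *slot* of the same type. Every type that has a slot has infinitely many. If there are any slots, enumerate the removed zones and alternate the following two operations.

- Take the first empty slot. Its neighbours that are already present use at most two χ₁-colours. By (ii), we can fill it with an unused removed zone of its type and of another χ₁-colour.
- Take the first unused removed zone. Put it in an empty slot of its type that is not next to the prefix or to a previously filled slot. Such a slot exists because only finitely many slots have been filled. Any neighbour already present has its value in E, so by (i) it has another χ₁-colour.

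In the limit, every slot is filled and every removed zone is used exactly once.

Consider a boundary between two zones of the suffix, or between the prefix and the suffix. If it touches a slot, its two sides have different χ₁-colours by construction. Otherwise it is an original boundary with a value from E on at least one side, and (i) gives the same conclusion. So the values on its two sides differ. Its state pair is unchanged, because slots were filled according to type.

We have therefore obtained a rearrangement, and the product colouring (χ₁,χ₂) is proper for it. ∎

Call an automaton *separated* if, for each (p,q) ∈ V_≠ ∪ H_≠, no count vector satisfying Φ has both x_p > 0 and x_q > 0.

**Proposition 6.** Over finite trees and over ω-words, nonemptiness reduces in polynomial time to nonemptiness of separated automata.

*Proof.* Let k = (5n²+3)(20n³+1), and use the states Q×{1,…,k}. Impose all the old conditions on the first components. In addition, require different second components in V_≠ and H_≠, and require in Φ that all states occurring in a class have the same second component.

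The new automaton is separated, and its accepting runs project to accepting runs of the old one. Conversely, Lemma 4 or Lemma 5 turns an accepting run of the old automaton into an accepting run of the new one on a rearranged structure. ∎

## 4. The upper bound in Theorem 1

By Proposition 6, we may assume that the automaton is separated.

### 4.1 Finite trees

We describe runs by a context-free grammar G with terminals Q and start symbol S. In the table, p, q, q′, r range over Q, and e, f range over {=, ≠}.

| Production | Condition |
|---|---|
| S → N(q) | q ∈ Q_root |
| N(p) → p | p ∈ Q_leaf |
| N(p) → p C(p,q,e) | q ∈ Q_first |
| C(p,q,=) → N(q) D(p,q,=) | (p,q) ∈ V_= |
| C(p,q,≠) → Z(p,q,r) D(p,r,≠) | none |
| D(p,r,e) → ε | r ∈ Q_last |
| D(p,r,e) → C(p,q,f) | (r,q) ∈ H_= if e and f are both "="; (r,q) ∈ H_≠ otherwise |
| Z(p,q,r) → R(p,q,r) | none |
| R(p,q,q) → N(q) | (p,q) ∈ V_≠ |
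| R(p,q,r) → N(q) R(p,q′,r) | (p,q) ∈ V_≠ and (q,q′) ∈ H_= |

An occurrence of N(p) represents a node in state p. The symbols C and D generate its children from left to right. Their last argument records whether the current child has the parent's value. The symbols Z(p,q,r) and R(p,q,r) generate a block of type (p,q,r).

Call S and the symbols Z(p,q,r) *ports*. A *fragment* is a finite partial derivation tree rooted at a port, in which the root and all non-port nonterminals are expanded, and no other port is expanded. Cutting a derivation tree at its ports decomposes it into fragments. Each represented node belongs to the fragment containing its occurrence of N, and every fragment contains at least one node.

Inspection of the productions gives two properties.

- **(G1)** Every run on a data tree is represented by a derivation tree in which all nodes of any one fragment have the same value. To obtain it, use one Z-symbol for each block.
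- **(G2)** Every derivation tree represents a state-labelled tree satisfying the root, leaf, first-child and last-child conditions. Adjacent nodes in the same fragment satisfy V_= or H_=, as appropriate. Adjacent nodes in different fragments satisfy V_≠ or H_≠.

Associate with each fragment a vector (x,y,z), as follows. The entry x_q counts its terminals q. For a port X, the entry y_X is 1 if the root is X and 0 otherwise. For ports X and Y, the entry z_{X,Y} is the number of leaves labelled Y if the root is X, and 0 otherwise.

Let 𝒞 be the set of those sums (x,y,z) of nonempty finite multisets of fragment vectors for which Φ(x) holds.

An existential formula for 𝒞 is computable in polynomial time. Make a copy of G for each port X. In this copy, replace every port Y on a right side by a new terminal z_{X,Y}, and write X̂ for the copy of X itself. Add new terminals y_X and a new start symbol S′, with productions S′ → y_X X̂ and S′ → y_X X̂ S′. The count vectors of this grammar are exactly the nonempty sums of fragment vectors. Apply Fact A and conjoin Φ.

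**Lemma 7.** The automaton accepts a finite data tree if and only if some (x,y,z) ∈ 𝒞* satisfies the following conditions.

1. Ψ(x) holds.
2. y_S = 1, and y_Y = Σ_X z_{X,Y} for every port Y ≠ S.
3. Every port Y with y_Y > 0 is reachable from S along pairs (X,X′) with z_{X,X′} > 0.

*Proof.* Given an accepting run, take the derivation tree from (G1) and group its fragments by value. The vectors in each group sum to an element of 𝒞. The total satisfies conditions 1–3.

Conversely, write (x,y,z) as a sum of vectors c₁,…,c_m ∈ 𝒞. Choose a multiset of fragments for each c_j, and give all nodes in these fragments the value j.

Regard each fragment as a single production, from its root to its sequence of leaves. The symbol S occurs on no right side. By conditions 2 and 3 and Fact B, all the chosen fragments can be assembled into one derivation tree of G.

Consider the data tree that it represents. Adjacent nodes in one fragment have equal values. Adjacent nodes in different fragments have their state pair in V_≠ ∪ H_≠. They cannot both have value j, because the state counts in c_j satisfy Φ and the automaton is separated. By (G2), the states therefore form a run.

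The state counts of the classes are given by c₁,…,c_m, and the total state counts by x. So the run is accepting. ∎

Condition 3 is existentially definable. Introduce numbers r_X, and require that for every Y ≠ S with y_Y > 0 there is an X with z_{X,Y} > 0 and r_X < r_Y. This is equivalent to condition 3, because z_{X,Y} > 0 implies y_X > 0 on 𝒞*. Fact C now puts nonemptiness over finite trees, and hence over finite words, in NP.

### 4.2 Infinite words

Let T = Q×(Q∪{ω}). A *path of type* (p,q), for q ∈ Q, is a nonempty finite sequence of states from p to q whose consecutive pairs are in V_=. A path of type (p,ω) is an infinite such sequence starting at p.

Define two languages of nonempty finite or infinite words.

- K₁ consists of the sequences (p₁,q₁)(p₂,q₂)… over T such that p₁ ∈ Q_root and (q_i,p_{i+1}) ∈ V_≠ for all consecutive letters. If the sequence is finite, its last letter must have second component ω.
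- K₂ consists of the words τ₁π₁τ₂π₂… over T ∪ Q, with finitely or infinitely many factors, where π_i is a path of type τ_i. An infinite path can occur only at the end.

Each K_i is the union of the languages of a finite automaton and a Büchi automaton, both constructible in polynomial time.

**Lemma 8.** The automaton accepts a data ω-word if and only if there is a finite or countable family of words in K₂ such that:

1. the Q-counts of each word satisfy Φ;
2. the total Q-counts satisfy Ψ;
3. the total T-counts are the letter counts of some word in K₁.

*Proof.* Given an accepting run, list the zones of each class in order, writing each zone as its type followed by its states. This gives the family. The sequence of all zone types is the word required in condition 3.

Conversely, give the paths of the j-th word the value j. By condition 3, there is a type-preserving bijection between all the paths in the family and the positions of a word in K₁. Substituting the paths for these positions gives an ω-word.

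At each junction between paths, the state pair is in V_≠. By condition 1 and separation, the two values differ. So the states form a run, and it is accepting by conditions 1 and 2. ∎

It remains to express Lemma 8 using finite sums. Define h: ℕ² → ℕ∞ by h(a,0) = a and h(a,b) = ∞ for b > 0. This map is additive. We apply it coordinatewise to vectors.

*Count vectors of a Büchi automaton.* These are exactly the vectors h(count(u), count(v)), where u leads from an initial state to an accepting state f and v labels a nonempty loop at f. Such a vector is the count vector of the accepted word uv^ω. Conversely, given an accepting run that visits f infinitely often, choose u to contain all occurrences of the letters that occur finitely often. Then choose v to contain each of the other letters.

A finite automaton of polynomial size accepts these words uv, with v written in a disjoint copy of the alphabet. By Fact A, we can therefore compute existential formulas for sets P₁ and P₂ such that h(P_i) is the set of count vectors of K_i. Finite words are represented with second components 0.

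Let 𝒞 be the set of c ∈ P₂ such that the Q-part of h(c) satisfies Φ. It too has an existential definition of polynomial size.

*Countable sums.* The finite or countable sums of elements of h(𝒞) are exactly the vectors

$$h(c)+\infty\cdot h(c')\qquad(c,c'\in\mathcal C^*),\tag{1}$$

where ∞·0 = 0. Every vector (1) is such a sum, obtained by repeating the summands of c′ infinitely often.

Conversely, given such a sum, let J be the set of coordinates that are nonzero in infinitely many summands. Only finitely many summands have a nonzero coordinate outside J. Let h(c) be their sum. Among the other summands, choose finitely many whose supports cover J, and let h(c′) be their sum. Then (1) equals the given sum, both on J and outside J.

By Lemma 8, the automaton is thus nonempty exactly when some vector (1) has its Q-part satisfying Ψ and its T-part in h(P₁). This is an existential Presburger condition on c and c′. It has polynomial size, since (1) requires only a fixed case distinction in each coordinate. Fact C gives membership in NP. ∎

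## 5. Proof of Corollary 2, and NP-hardness

**Weak data automata.** A weak data automaton [7] has a nondeterministic letter-to-letter transducer. At each position, the transducer reads the label and a bit saying whether the next position exists and has the same value. Write n_γ for the number of positions of a class with output γ. Every class must satisfy a given list of constraints of three forms:

- key constraints, n_γ ≤ 1;
- inclusion constraints, n_γ = 0 or Σ_{γ′∈R} n_{γ′} ≥ 1;
- denial constraints, n_γ = 0 or n_{γ′} = 0.

Take the transitions of the transducer as the states of a Presburger data automaton. Put a pair of consecutive transitions in V_= or V_≠ according to the bit read by the first one. Let Q_root consist of the transitions leaving the initial state. Each n_γ is a sum of state counts, so the constraints form a formula Φ.

For finite words, let Q_leaf consist of the transitions that read a negative bit and enter an accepting state. The empty word, if allowed, is tested separately. For ω-words, let Ψ say that some transition entering an accepting state has count ∞. Both translations take polynomial time.

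**Commutative data automata.** In Wu's automata [13], on finite or infinite words, the class condition is given by a quantifier-free Presburger formula on the n_γ, with tests for ∞ in the Büchi version. The same translation applies.

**Ordered-data tree automata.** These automata [11] have three components:

- an unranked tree transducer that reads labels and the equality tests between a node and its parent and adjacent siblings;
- key constraints on the output;
- a finite automaton M that reads the sets of output labels of the classes, in increasing order of their values.

We take the horizontal languages of the transducer to be given by nondeterministic finite automata.

Store at each node its label, its equality tests, its transducer state and output, and the transition that reads it in its parent's horizontal automaton. Our local conditions can then check the run of the transducer, and Φ can check the keys.

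In addition, let Φ require that exactly one node of each class stores a transition of M, and that this transition reads the set of output labels of the class. By Fact A, Ψ can say that the counts of the stored transitions are those of an accepting run of M. This holds exactly when the classes can be ordered so that their transitions form such a run. The translation therefore preserves nonemptiness, and it takes polynomial time.

**Hardness.** Take a CNF formula with variables v₁,…,v_r and clauses c₁,…,c_m. Build a transducer that accepts only words of length r+m in which all values are equal. It outputs v_i or ¬v_i at position i ≤ r, and then outputs c₁,…,c_m. For each clause c_j, an inclusion constraint requires that a class containing the output c_j also contains one of the literals of c_j.

This weak data automaton is nonempty exactly when the formula is satisfiable. For the Büchi version, let the transducer continue forever with a dummy output. This completes the proofs of Theorem 1 and Corollary 2. ∎

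## 6. Two-variable logic with counting

The translation of formulas into weak data automata in [7] produces doubly exponentially many states. We give a singly exponential translation into our model, which also handles trees and counting.

**Proposition 9.** Every sentence as in Theorem 3 can be translated into an equivalent Presburger data automaton in time 2^{poly(N)}, where N is the size of the sentence and its alphabet.

*Proof.* The construction is the same for finite trees and for ω-words.

**Step 1: normal form.** As in Scott's normal form, repeatedly replace an innermost quantified subformula by a new unary predicate, and add the definition of that predicate. Up to existential quantification of the unary predicates, the sentence becomes

$$\forall x\,\xi(x)\ \wedge\ \bigwedge_{i=1}^m\forall x\,\bigl(P_i(x)\leftrightarrow\exists^{\ge k_i}y\;\theta_i(x,y)\bigr),\tag{2}$$

where ξ and the θ_i are quantifier-free. Its size is polynomial.

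A *1-type* consists of a label and truth values for all the unary predicates. Let A be the set of 1-types. Put L = 4 + max_i k_i, and define the *truncation* of a ∈ ℕ∞ as tr(a) = min(a,L).

Let θ_i° be θ_i with all equality, child and next-sibling atoms between x and y replaced by false. Atoms with ∼ are kept. The truth of θ_i°(u,v) depends only on the 1-types of u and v and on whether u ∼ v.

For a node u, let Near(u) consist of u, its parent and its two adjacent siblings, where they exist. Put

- In(u) = {v : v ∼ u and v is not a child of u};
- Out(u) = {v : v ≁ u and v is not a child of u}.

Define four numbers:

- c_i(u) is the number of children v of u with θ_i(u,v);
- s_i(u) is the number of v ∈ In(u) with θ_i°(u,v);
- t_i(u) is the number of v ∈ Out(u) with θ_i°(u,v);
- d_i(u) is the number of v ∈ Near(u) with θ_i(u,v), minus the number of v ∈ Near(u) with θ_i°(u,v).

The formulas θ_i(u,v) and θ_i°(u,v) agree unless v is a child of u or lies in Near(u). So the number of v with θ_i(u,v) is c_i(u) + s_i(u) + t_i(u) + d_i(u). Since |d_i(u)| ≤ 4, this number is at least k_i if and only if

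$$\operatorname{tr}(c_i(u))+\operatorname{tr}(s_i(u))+\operatorname{tr}(t_i(u))+d_i(u)\ \ge\ k_i.\tag{3}$$

**Step 2: local information.** The state of u records which members of Near(u) exist, their 1-types, and which of them have u's value. The local conditions verify this information, and it determines each d_i(u).

The state also records claimed values for tr(c_i(u)), tr(s_i(u)) and tr(t_i(u)), for every i. We allow only states in which ξ holds and each P_i agrees with (3).

To verify the claim for c_i, the children of u maintain a truncated running count from left to right. The last child's count is compared with the parent's claim, and leaves must claim 0.

It remains to verify the claims for s_i and t_i. Here a node may have unboundedly many children, all of which must be excluded from the count. We handle this by giving names to a few nodes and classes.

**Step 3: names.** The state of u also contains numbers λ(u), γ(u), κ(u) in {0,…,10L|A|}. They are a name for u within its class, a global name for u, and a name for its class. The number 0 means "unnamed".

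The state of v further contains two locally verified copies:

- γ↑(v) is γ of the parent, or ⊥ if v is the root;
- λ↑(v) is λ of the parent if the parent exists and has v's value, and ⊥ otherwise.

Using Φ and Ψ, we require the following.

- Each nonzero λ-name occurs at most once in each class.
- Each nonzero γ-name occurs at most once in the structure.
- κ is constant on each class. If this constant is j ≠ 0, the class contains a node with γ-name j.

Thus a nonzero κ-name belongs to at most one class. Define

- In⁻(u) = {v ∼ u : λ↑(v) ≠ λ(u)};
- In⁺(u) = {v ∼ u : not (λ↑(v) = λ(u) ≠ 0)};
- Out⁻(u) = {v : κ(v) ≠ κ(u) and γ↑(v) ≠ γ(u)};
- Out⁺(u) = {v : not (κ(v) = κ(u) ≠ 0) and not (γ↑(v) = γ(u) ≠ 0)}.

The requirements on names imply

$$\mathrm{In}^-(u)\subseteq\mathrm{In}(u)\subseteq\mathrm{In}^+(u),\qquad \mathrm{Out}^-(u)\subseteq\mathrm{Out}(u)\subseteq\mathrm{Out}^+(u).\tag{4}$$

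Given the 1-type of u, let A_i^= be the set of 1-types of v that make θ_i°(u,v) true when u ∼ v. Define A_i^≠ in the same way for u ≁ v. For every u and i, we require:

- the numbers of nodes with 1-type in A_i^= in In⁻(u) and in In⁺(u) both truncate to the claimed value of tr(s_i(u));
- the numbers of nodes with 1-type in A_i^≠ in Out⁻(u) and in Out⁺(u) both truncate to the claimed value of tr(t_i(u)).

Given the state q of u, the numbers in the first requirement are fixed sums of the state counts of u's class. So Φ can impose it, with one implication of premise x_q > 0 for each q. The numbers in the second requirement are fixed sums of global state counts, so Ψ can impose it in the same way. On ω-words, Ψ also says that the designated sets X_j are infinite.

By (4), all claims in an accepting run are correct. Hence every accepted structure satisfies the sentence.

**Step 4: every model has suitable names.** Take a model of (2), and let all claims be the true values. The truncation of a sum is determined by the truncations of its summands. So it suffices to choose names such that, for every node u and every β ∈ A:

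- In⁻(u) and In⁺(u) have the same truncated number of nodes of 1-type β;
- the same holds for Out⁻(u) and Out⁺(u).

*Choosing λ.* In each class and for each β, select L nodes of 1-type β, or all of them if there are fewer. Give distinct nonzero λ-names to those parents of the selected nodes that lie in that class. Give 0 to all other nodes.

If λ(u) ≠ 0, then In⁻(u) = In⁺(u). If λ(u) = 0, then every selected node of u's class is in In⁻(u). In that case In⁻(u) contains either all the β-nodes of the class or at least L of them. Either way, the truncated numbers agree.

*Choosing γ and κ.* We use a small instance of the method of representative families [8]. An *excluded set* is a set C ∪ P, where C is a class or is empty, and P is the set of children of one node or is empty.

We claim that every set Y of nodes has a subset of size at most five that meets every nonempty set of the form Y∖(C∪P).

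Write C(v) for the class of v, and P(v) for the set of children of v's parent, with P(v) = ∅ at the root. Choose the following nodes whenever possible:

- v₁ ∈ Y;
- v₂ ∈ Y∖C(v₁), and then v₃ ∈ Y∖(C(v₁) ∪ P(v₂));
- v₄ ∈ Y∖P(v₁), and then v₅ ∈ Y∖(C(v₄) ∪ P(v₁)).

Suppose that Y∖(C∪P) is nonempty and misses v₁. Then C = C(v₁) or P = P(v₁). In the first case v₂ exists. Either v₂ lies in the set, or P = P(v₂), in which case v₃ exists and lies in the set. The second case is symmetric, using v₄ and v₅. This proves the claim.

Let Y_β be the set of nodes of 1-type β. Apply the claim L times, each time to the nodes of Y_β not yet selected. This gives a set W_β of at most 5L nodes such that

> (†) each set Y_β∖(C∪P) is contained in W_β or contains at least L nodes of W_β.

Indeed, if such a set is not contained in W_β, then every round selects a new node from it.

Let W be the union of the W_β. Give distinct nonzero γ-names to the nodes of W and their parents. There are at most 10L|A| of these. For each class meeting W, let κ be the γ-name of one of its nodes in W. Set all other γ- and κ-names to 0.

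For v ∈ W, neither κ(v) nor γ↑(v) is 0. So v ∈ Out⁺(u) implies v ∈ Out⁻(u). Moreover, Out⁺(u) is the complement of an excluded set. By (†), either Out⁺(u) and Out⁻(u) have the same β-nodes, or both have at least L of them. Hence every model is accepted.

**Step 5: size.** A state consists of a constant number of 1-types and names, and O(m) numbers bounded by L. It therefore has polynomially many bits. The local relations and the formulas Φ and Ψ can be written in time polynomial in N and the number of states. ∎

**Proof of Theorem 3.** Proposition 9 followed by Theorem 1 gives the NEXPTIME upper bound.

For the lower bound, satisfiability of two-variable sentences with only unary predicates U₁,…,U_r is NEXPTIME-hard (see [5]). Such sentences have the finite model property. Encode each element of a model by a factor #b₁…b_r, where the bit b_j records U_j.

Relativize all quantifiers to positions labelled #, and require that such a position exists. Replace U_j(x) by the two-variable formula of size O(j) saying that the j-th successor of x has label 1. The resulting FO²(+1) sentence is satisfiable on words exactly when the original sentence is satisfiable.

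For ω-words, pad the encoding with 0s. For trees, add the requirement that no node has a next sibling. So the lower bound already holds without set quantifiers, counting or data. ∎
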